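\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}

\begin{document}

\title{Short proofs of two theorems on topological centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Glasner. The first says that,
for an infinite discrete group $\Ga$, left multiplication by a free
ultrafilter is never a Borel self-map of $\beta\Ga$. The second says
that the topological and algebraic centers of the universal distal
compactification of a discrete abelian group agree, and that for the
integers both equal $\Z$. The original proof of the last assertion
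constructs a generic minimal skew product. We replace that construction
by the uniform boundedness principle. The same method
determines the center for every countable abelian group.
\end{abstract}

\maketitle

\section{Introduction}

This note revisits the two results of Glasner's paper \cite{G}.
Both concern a compact semigroup in which the right multiplications
$R_p:q\mapsto qp$ are continuous, and ask how regular a left
multiplication $L_p:q\mapsto pq$ can be. (Such a semigroup is said to
be {\it right topological}, and its {\it topological center} consists
of those $p$ with $L_p$ continuous.) The first result, Theorem \ref{M}
below, settles a question of Megrelishvili about $\beta\Ga$.
The second, Theorem \ref{F}, settles for $\Ga=\Z$ a question of Filali
about the universal distal compactification $D$ of $\Ga$.

Our main simplification concerns the second result. The proof in
\cite{G} passes to a metric factor of $D$, invokes the Glasner--Weiss
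theorem on generic minimal skew products \cite{GW}, and shows, by
perturbing cocycles along towers, that a further residual set of skew
products fails to commute with a given $p\notin\Z$. From that proof we
keep the idea of testing $p$ on a circle extension, by comparing a cocycle
at two points related by $p$. We use real cocycles, however, which makes
the problem linear. If $p$ is central, the Birkhoff sums of any continuous
function at $p$ and at the identity stay a bounded distance apart, and the
uniform boundedness principle then forces $p\in\Z$. No minimal extension
is needed, and no cocycle has to be built. Studying a real
cocycle $c$ through all its exponentials $\exp(itc)$ is a known device,
found for example in Moore and Schmidt \cite{MS}.
For the centers of some smaller distal compactifications of $\Z$,
see \cite{JN} and \cite{J}.

The first result has been extended by Pachl \cite{P} to locally
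compact groups and by Hindman and Strauss \cite{HS2} to a class of
semigroups. Here our gain is more modest. We use the ingredients of
\cite{G} and its addendum, namely a set with dense translates, a lifted
measure, and the coordinate flip that goes back to Sierpi\'nski \cite{S}.
But we combine them in one step, which needs neither the zero-one law
nor a lemma on images of Borel sets.

An addendum answers Filali's question for all countable abelian groups,
a case we have not found in the literature. It is not used in the proofs
of the two theorems. Background on $\beta\Ga$ can be found in \cite{HS},
and on distal functions in \cite[Chapter 4]{BJM}.
Throughout, compact spaces are Hausdorff, and $C(X)$ is the Banach space
of real continuous functions on $X$.

\section{On left multiplication in $\beta\Ga$}

\begin{thm}\label{M}
If $\Ga$ is an infinite discrete group and
$p\in\beta\Ga\setminus\Ga$, then the map
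$L_p:\beta\Ga\to\beta\Ga$ is not Borel measurable.
\end{thm}

\begin{proof}
View $\Om=\{0,1\}^\Ga$ as the compact group of subsets of $\Ga$ under
symmetric difference, with (regular) Haar probability measure $\mu$.
The free ultrafilter $p$ is then a subset of $\Om$.
By Lemma \ref{dense} below there is $A\subset\Ga$ whose right translates
are dense in $\Om$. The continuous map
$$
\pi:\beta\Ga\to\Om,\qquad \pi(q)=\{\ga\in\Ga:\ga^{-1}A\in q\},
$$
sends $x\in\Ga$ to $Ax^{-1}$, so it is onto. By the definition of the
product in $\beta\Ga$, we have $A\in pq$ if and only if $\pi(q)\in p$.
Thus $B=\pi^{-1}(p)$ is the preimage under $L_p$ of the clopen set
$\{r\in\beta\Ga:A\in r\}$, and it suffices to show that $B$ is not Borel.

By the Hahn--Banach and Riesz theorems, there is a regular Borel
probability measure $\nu$ on $\beta\Ga$ with
$\int g\circ\pi\,d\nu=\int g\,d\mu$ for all $g\in C(\Om)$.
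Taking the infimum over $g\ge\mathbf{1}_{\pi(K)}$ gives
$\mu(\pi(K))\ge\nu(K)$ for every compact $K\subset\beta\Ga$.

If $B$ is Borel, there are compact sets $K_1\subset B$ and
$K_0\subset\beta\Ga\setminus B$ with $\nu(K_0\cup K_1)>1/2$.
Their images $C_1\subset p$ and $C_0\subset\Om\setminus p$ are
disjoint and compact. Hence there is a finite $W\subset\Ga$ such that
no member of $C_0$ agrees on $W$ with a member of $C_1$.
Let $\sigma:\Om\to\Om$ flip all coordinates outside $W$.
Since $\sigma$ preserves $\mu$ and $\mu(C_0\cup C_1)>1/2$, there is
$\om$ such that both $\om$ and $\sigma\om$ lie in $C_0\cup C_1$.
They agree on $W$, so they lie in the same $C_i$. But $\sigma\om$
differs from the complement of $\om$ by a finite set, so exactly one
of $\om$, $\sigma\om$ belongs to $p$. This is a contradiction.
\end{proof}

We include the standard construction of $A$.

\begin{lem}\label{dense}
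Every infinite group $\Ga$ has a subset $A$ such that
$\{Ax^{-1}:x\in\Ga\}$ is dense in $\{0,1\}^\Ga$.
\end{lem}

\begin{proof}
List the pairs $E\subset W$ of finite subsets of $\Ga$ as
$(E_\al,W_\al)$, $\al<|\Ga|$. Choose $x_\al\in\Ga$ recursively so that the
sets $W_\al x_\al$ are pairwise disjoint; at each stage fewer than
$|\Ga|$ choices are forbidden. Then $A=\bigcup_\al E_\al x_\al$
satisfies $Ax_\al^{-1}\cap W_\al=E_\al$ for every $\al$.
\end{proof}

\section{On the center of the universal distal compactification}

Let $\Ga$ be a discrete abelian group, written multiplicatively, with
identity $e$. An action of $\Ga$ by homeomorphisms on a compact space $X$
is {\it distal} if, for $x\ne x'$, there is no net $(\ga_\al)$ in $\Ga$ along
which $\ga_\al x$ and $\ga_\al x'$ have a common limit.
The {\it distal functions} on $\Ga$ are those of the form
$\ga\mapsto g(\ga x)$, where $x$ is a point of such an $X$ and $g$ is a
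continuous complex function on $X$.

Let $D$ be the Gelfand space of the algebra of distal functions, so that
every distal function extends continuously to $D$. We use only the basic
facts that $D$ is a compact right topological group, and that the
canonical image of $\Ga$ is a dense subgroup lying in the topological
center. Characters are distal and separate the points of $\Ga$, so we
may identify $\Ga$ with its image.

\begin{thm}\label{F}
For every infinite discrete abelian group $\Ga$, the topological center
of $D$ equals its algebraic center. For $\Ga=\Z$ this center is $\Z$.
\end{thm}

\begin{proof}
For $\ga\in\Ga$ the continuous maps $L_\ga$ and $R_\ga$ agree on $\Ga$,
hence on $D$. So $\Ga$ is central. For any $p\in D$, therefore,
$L_p$ agrees with the continuous map $R_p$ on the dense set $\Ga$.
Thus $L_p$ is continuous if and only if $L_p=R_p$, which is the first
assertion.

For the second, call a family $c=(c_\ga)_{\ga\in\Ga}$ in $C(D)$ a
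{\it cocycle} if
$$
c_{\ga\del}(q)=c_\ga(\del q)+c_\del(q)
\qquad(\ga,\del\in\Ga,\ q\in D).
$$

\begin{prop}\label{bounded}
Let $\Ga$ be a countable abelian group and let $p\in D$ be central.
Then for every cocycle $c$,
$$
\sup_{\ga\in\Ga}|c_\ga(p)-c_\ga(e)|<\infty .
$$
\end{prop}

\begin{proof}
Otherwise there are $\del_j\in\Ga$ such that the numbers
$b_j=c_{\del_j}(p)-c_{\del_j}(e)$ satisfy $|b_j|\to\infty$.
Each $c_\ga$ is bounded and $\Ga$ is countable, so after passing to a
subsequence we have
\begin{equation}\label{subseq}
\lim_j c_\ga(\del_j)\ \text{ exists for every }\ga\in\Ga,
\qquad |b_{j+1}-b_j|\to\infty .
\end{equation}

Fix $t\in\R$ and let $\Ga$ act on $D\times S^1$ by
$\ga(q,z)=(\ga q,\,z\exp(itc_\ga(q)))$. This action is distal.
Indeed, suppose that $\ga_\al(q,z)$ and $\ga_\al(q',z')$ have a common
limit. A cluster point $r\in D$ of $(\ga_\al)$ satisfies $rq=rq'$, so
$q=q'$. The ratio of the second coordinates is then constantly $z/z'$,
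so $z=z'$.

Following the orbit of $(e,1)$, we see that
$\ga\mapsto\exp(itc_\ga(e))$ is a distal function. Its continuous
extension $F:D\to S^1$ satisfies
\begin{equation}\label{cob}
F(\ga q)=F(q)\exp(itc_\ga(q))\qquad(\ga\in\Ga,\ q\in D),
\end{equation}
for $q\in\Ga$ by the cocycle identity, and for all $q$ by continuity.
The function $H(q)=F(qp)/F(q)$ is continuous on $D$, and (\ref{cob}) gives
\begin{equation}\label{H}
H(\del_j)=F(p)\exp(itb_j).
\end{equation}

Now fix a net $\ga_\al\to p$ with $\ga_\al\in\Ga$. Since $p$ is central,
$$
H(q)=\frac{F(pq)}{F(q)}=\lim_\al\frac{F(\ga_\al q)}{F(q)}
=\lim_\al\exp(itc_{\ga_\al}(q)).
$$
So $H(q)$ depends only on the numbers $c_\ga(q)$, $\ga\in\Ga$.
By (\ref{subseq}), these numbers are the same at all cluster points $q$ of
the sequence $(\del_j)$. Hence $H$ is constant on the set of cluster
points, and by compactness $H(\del_j)$ converges.

By (\ref{H}), we have shown that $\exp(itb_j)$ converges for every
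$t\in\R$. Bounded convergence now yields
$$
\int_0^1\exp\big(it(b_{j+1}-b_j)\big)\,dt\longrightarrow 1 .
$$
But this integral has modulus at most $2/|b_{j+1}-b_j|$, which tends
to $0$.
\end{proof}

Now let $\Ga=\Z=\{T^n:n\in\Z\}$, where $T$ is a generator, and let
$p\in D$ be central. Each $f\in C(D)$ determines a cocycle by
$$
c_{T^n}(q)=\sum_{k=0}^{n-1}f(T^kq),\qquad
c_{T^{-n}}(q)=-\sum_{k=1}^{n}f(T^{-k}q)\qquad(n\ge0).
$$
By Proposition \ref{bounded}, the continuous linear functionals
$$
\Lambda_n(f)=\sum_{k=0}^{n-1}f(T^kp)-\sum_{k=0}^{n-1}f(T^k)
\qquad(n\ge1)
$$
are pointwise bounded on $C(D)$. By the uniform boundedness principle,
their norms are bounded. If $p$ were not in $\Ga$, then, $D$ being a group,
the $2n$ points $T^kp$, $T^k$ $(0\le k<n)$ would be distinct, and
Urysohn's lemma would give $\|\Lambda_n\|=2n$. Hence $p\in\Ga$,
and Theorem \ref{F} is proved.
\end{proof}

\section{Addendum: On countable abelian groups}

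Only the last paragraph of the preceding proof used that $\Ga=\Z$.
For other countable groups we apply uniform boundedness on the space of
all cocycles.

\begin{thm}
For every countably infinite discrete abelian group $\Ga$, the
topological center of $D$ is $\Ga$.
\end{thm}

\begin{proof}
By the first part of Theorem \ref{F}, it suffices to rule out a central
$p\in D\setminus\Ga$. The cocycles form a closed subspace of the
Fr\'echet space $C(D)^\Ga$. On this subspace the functionals
$c\mapsto c_\ga(p)-c_\ga(e)$ are pointwise bounded by Proposition
\ref{bounded}, hence equicontinuous by the Banach--Steinhaus theorem.
So there are a finite set $S\subset\Ga$ and a constant $M>0$ such that
\begin{equation}\label{equi}
|c_\ga(p)-c_\ga(e)|\le M\max_{s\in S}\|c_s\|
\end{equation}
for all $\ga\in\Ga$ and all cocycles $c$. We may assume that
$e\in S=S^{-1}$.

Take an integer $N>M$ and an element $\ga\in\Ga\setminus S^N$.
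The finite set $S^N\{\ga,p,\ga p\}$ does not contain $e$, so there is a
continuous $h:D\to[0,1]$ that vanishes on it and has $h(e)=1$. Put
$$
h_k(q)=\max_{w\in S^k}h(wq),\qquad g=h_1+\dots+h_N .
$$
Then $g\in C(D)$, $g(e)=N$, and $g(\ga)=g(p)=g(\ga p)=0$.
For $s\in S$ we have $h_k(sq)\le h_{k+1}(q)$, whence
$g(sq)-g(q)\le h_{N+1}(q)-h_1(q)\le1$. As $S=S^{-1}$, it follows that
$|g(sq)-g(q)|\le1$. The cocycle $c_\del(q)=g(\del q)-g(q)$ therefore has
$\max_{s\in S}\|c_s\|\le1$, while $c_\ga(p)-c_\ga(e)=N>M$.
This contradicts (\ref{equi}).
\end{proof}

Countability is used both in (\ref{subseq}) and in (\ref{equi}), and our
argument does not decide whether the center equals $\Ga$ for uncountable
abelian groups.

\end{document}
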